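\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\df}{\mathfrak d}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Wreath products and harmonic functions with vanishing gradient]{Wreath products with arbitrary lamp and base groups and harmonic functions with vanishing gradient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
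We determine which wreath products carry a nonconstant harmonic function whose gradient tends to zero at infinity. Let $H$ and $\Gamma$ be any nontrivial finitely generated groups. We prove that $H\wr\Gamma$, with the switch-or-move generators, carries such a function if and only if $\Gamma$ is not virtually cyclic. In particular the answer does not depend on the lamp group $H$, which may be infinite or nonamenable. If $\Gamma$ has superpolynomial growth, the function can be chosen bounded.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Cheeger and Gromov \cite{CG86}, a harmonic function with gradient in $\ell^2$ on a Cayley graph of an amenable group is constant. Gromov \cite{Gro93} asked whether the reduced $\ell^p$-cohomology of amenable groups vanishes for all $1<p<\infty$, and Gournay \cite{Gou15} related the case of degree one to harmonic functions with gradient in $\ell^p$. Gournay also asked what happens if the gradient only tends to zero, see \cite[Question~2]{AGK}. Wreath products have long been the main test case for problems of this kind, see e.g. \cite{KV83,BDKY17}.

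Amir, Gerasimova and Kozma \cite{AGK} found two amenable groups with a nonconstant harmonic function whose gradient tends to zero. One is $\Z_2\wr\Z^5$ with the switch-move-switch generators. The other is an extension of a two-step nilpotent group by $\Z^2$. In the opposite direction, they proved that $H\wr\Z$ with the switch-or-move generators has no such function, for any finitely generated $H$. These results leave open which wreath products have such functions, and the question is raised in \cite[Section~1.2]{AGK} already for $\Z_2\wr\Z^2$.

In this paper we decide the question for all lamp groups and all base groups. Let $H$ and $\Gamma$ be nontrivial groups with identity elements $1$ and $o$. Fix finite symmetric generating sets $S\not\ni1$ of $H$ and $\Sigma\not\ni o$ of $\Gamma$. Let $\Omega=\bigoplus_\Gamma H$ be the set of maps $\omega:\Gamma\to H$ with finite support $\{v:\omega(v)\ne1\}$, and let $\one\in\Omega$ be the map with empty support. For $v\in\Gamma$ and $s\in S$, let $\omega^{v,s}$ be obtained from $\omega$ by replacing $\omega(v)$ with $\omega(v)s$. The \emph{switch-or-move} Cayley graph of $H\wr\Gamma$ has vertex set $\Omega\times\Gamma$ and edges
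$$(\omega,x)\sim(\omega^{x,s},x)\quad(s\in S),\qquad(\omega,x)\sim(\omega,x\sigma)\quad(\sigma\in\Sigma).$$
Throughout, $H\wr\Gamma$ denotes this graph. A function is \emph{harmonic} if its value at each vertex is the mean of its values at the neighbours.

\begin{defi}
Put $|\nabla h|(g)=\max_{g'\sim g}|h(g')-h(g)|$. We say that $h$ has \emph{vanishing gradient} if $\{g:|\nabla h|(g)>\varepsilon\}$ is finite for every $\varepsilon>0$.
\end{defi}

Our main results are the next two theorems.

\begin{thm}\label{thm:main}
Let $H$ and $\Gamma$ be nontrivial finitely generated groups. Then $H\wr\Gamma$ carries a nonconstant harmonic function with vanishing gradient if and only if $\Gamma$ is not virtually cyclic.
\end{thm}

\begin{thm}\label{thm:bounded}
If $\Gamma$ does not have polynomial growth, then for every nontrivial finitely generated $H$ there is a nonconstant bounded harmonic function with vanishing gradient on $H\wr\Gamma$.
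\end{thm}

We outline the proofs. The gradient has to be small when $x$ is far away, and also when $x$ is fixed and $\omega$ is large. For the latter we make $h(\omega,x)$ itself small, as in \cite{AGK}.

Suppose first that $\Gamma$ has polynomial growth. We place an obstacle in an annulus of $\Gamma$, leaving a thin random corridor free. The spectral theorem for the random walk on $H$ then gives a harmonic function which, at $x=o$, detects every lit lamp in the obstacle. Each obstacle multiplies the growth of the function by a large constant, so only a small proportion $z$ of the annuli can be used. However, the value at $x=o$ is a polynomial in $z$ which is bounded on a fixed disc. A signed combination of small densities therefore imitates a density close to one, at a cost independent of the number of annuli. A similar use of analytic continuation occurs in lossy population recovery \cite{MS13}. For infinite $H$ a single lamp can also go to infinity. We deal with this by slowly varying cutoffs at all remaining sites.

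If $\Gamma$ has superpolynomial growth, we follow the idea of \cite[Theorem~5]{AGK} and penalize limit configurations which are too large or badly connected. That proof uses the geometry of $\Z^5$ and compares walks by translating them. We work in the Green metric instead, and prove that the penalty is almost deterministic when the walk starts far away. For virtually cyclic $\Gamma$ we adapt the proof of \cite[Theorem~4]{AGK}.

Taking $\Gamma=\Z^2$ in Theorem~\ref{thm:main} gives the following.

\begin{coro}
Every finitely generated group $H$ embeds in a finitely generated group with a Cayley graph that carries a nonconstant harmonic function with vanishing gradient. If $H$ is amenable, solvable or torsion-free, then the larger group can be chosen with the same property.
\end{coro}

\begin{rem}
Theorem~\ref{thm:main} applies for instance to $\Z\wr\Z^2$, to $F_2\wr\Z^2$, to the lamplighter $\Z_2\wr\Z^2$ mentioned above, and to wreath products over the Heisenberg and Grigorchuk groups. It holds for every choice of $S$ and $\Sigma$. We make no claim about other generating sets of the wreath product.
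\end{rem}

Section~\ref{sec:pre} collects facts on random walks and potential theory. Section~\ref{sec:poly} treats base groups of polynomial growth of degree at least two. Section~\ref{sec:rest} treats the other base groups and completes the proofs.

\section{Preliminaries}\label{sec:pre}

\subsection{The random walk}
Let $d$ be the word metric of $\Gamma$ and $|x|=d(o,x)$. We write $B(x,r)$ for closed balls, and
$$B(r)=B(o,r),\qquad V(r)=\sharp B(r),\qquad A[r,r']=\{x:r\le|x|\le r'\}.$$
The word length in $H$ is also denoted by $|\cdot|$. The letters $c,C$ denote positive constants which may change from line to line.

Let $P$ and $P_H$ be the operators of simple random walk on $\Gamma$ and $H$. Put
$$p=\frac{\sharp S}{\sharp S+\sharp\Sigma},\qquad Q=(1-p)\sum_{m\ge0}p^mP_H^m=(1-p)(I-pP_H)^{-1}.$$
We write $P_{H,v}$ and $Q_v$ for these operators acting on the variable $\omega(v)$. If simple random walk on $H\wr\Gamma$ is observed just after its moves, its position $X_n$ is simple random walk on $\Gamma$. During each visit to a site, the lamp there makes one independent step of $Q$.

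Harmonicity over $x$ means $h=pP_{H,x}h+(1-p)Ph$ on $\Omega\times\{x\}$. For functions that are bounded in $\omega$ at each position, this is equivalent to
\begin{equation}\label{eq:harm}
h(\cdot,x)=Q_x\big[(Ph)(\cdot,x)\big].
\end{equation}

Given numbers $N_v\ge1$, $v\in\Gamma$, we define the cutoffs
$$f_v(g)=\Big(1-\frac{|g|}{N_v}\Big)_+\quad(g\in H),\qquad f_U(\omega)=\prod_{v\in U}f_v(\omega(v))\quad(U\subset\Gamma).$$
One switch changes $f_v$ by at most $1/N_v$. Hence
\begin{equation}\label{eq:cut}
\|Q^\ell f_v-f_v\|_\infty\le\frac{\ell}{(1-p)N_v}.
\end{equation}

If $\Gamma$ is infinite, a function $h\not\equiv0$ is nonconstant and has vanishing gradient as soon as
\begin{align}
&h(\cdot,x)\in c_0(\Omega)\quad\text{for every }x\in\Gamma,\label{eq:A}\\
&\sup_{\omega}|\nabla h|(\omega,x)\to0\quad\text{as }x\to\infty.\label{eq:B}
\end{align}
To verify \eqref{eq:A} it suffices to consider sequences $\omega_n$ of two kinds: those with $\omega_n(v_n)\ne1$ for some $v_n\to\infty$, and those with $\omega_n(v)\to\infty$ for a fixed $v$.

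\subsection{Growth and heat kernels}
By \cite{Gro81,DW84,Bas72}, either $V(r)\asymp r^D$ for $r\geq1$ and an integer $D\ge0$, or $V(r)\ge c_Nr^N$ for every $N$. The group is virtually cyclic exactly when the first case holds with $D\le1$. In the second case \cite[Chapter~VI]{VSC92},
\begin{equation}\label{eq:super}
\sup_{x,y}\PP_x(X_n=y)\le C_Nn^{-N}\quad\text{for all }n,N\ge1.
\end{equation}
In the first case, with $D\ge1$, the lazy walk $Y_n$ with operator $(I+P)/2$ has Gaussian bounds, see \cite{HSC93,Del99}. We use them in the following form, for $n\ge1$:
\begin{equation}\label{eq:gauss}
\begin{gathered}
\PP_x(Y_n=y)\le Cn^{-D/2}e^{-c\,d(x,y)^2/n},\\
\PP_x(Y_n=y)\ge cn^{-D/2}\quad\text{if }d(x,y)^2\le n,\\
\PP_x\big(\max_{i\le n}d(x,Y_i)\ge t\sqrt n\big)\le Ce^{-ct^2}.
\end{gathered}
\end{equation}
The same references give the Harnack inequality: $\max_{B(x,s)}u\le C\min_{B(x,s)}u$ whenever $u\ge0$ is harmonic on $B(x,2s)$. Here and below, nonnegativity is required only on the set in question and its neighbours.

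\subsection{Potential theory in polynomial growth}
In this subsection $V(r)\asymp r^D$ with $D\ge2$. For an integer $r$ put $m_u(r)=\max_{|x|=r}u(x)$.

The first lemma rests on the connectedness of annuli, cf. \cite{HK00}. We prove it by the usual averaging over translates of geodesics, as in \cite{CSC93}.

\begin{lemma}\label{lem:ann}
There are $C_*>1$ and a power of two $\Lambda\ge16$ with the following property. If $r\ge\Lambda$ and $u\ge0$ is harmonic on $A[r/\Lambda,\Lambda r]$, then $u(x)\le C_*u(y)$ for all $x,y\in A[r/2,2r]$.
\end{lemma}

\begin{proof}
Fix a geodesic $\gamma_g$ from $o$ to each $g\in\Gamma$. Choose $a\in B(x,r/8)$ and $b\in B(y,r/8)$ uniformly and independently. The path $a\gamma_{a^{-1}b}$ has length at most $5r$ and lies in $B(8r)$. For given $t$, the pair $(a,b)$ is determined by $a^{-1}b$ and the $t$-th vertex of the path. So for $\delta<1/8$ and $r\ge4/\delta$, the expected number of its vertices in $B(2\delta r)$ is at most
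$$(5r+1)\frac{V(2\delta r)V(5r)}{V(r/8)^2}\le C\delta^Dr.$$
If the path meets $B(\delta r)$, this number is at least $\delta r$. Fix $\delta$ with $C\delta^{D-1}<1$. Then one of these paths avoids $B(\delta r)$, so $x$ and $y$ are joined in $A[\delta r,8r]$ by a path of length at most $6r$. Take $\Lambda\ge4/\delta$, and apply the Harnack inequality to a bounded number of balls of radius $\lfloor\delta r/4\rfloor$ along this path.
\end{proof}

\begin{lemma}\label{lem:slow}
For every $\eta>0$ there is $C(\eta)\ge1$ with the following property. If $\Lambda\le r\le r'$ are powers of two and $u\ge0$ is harmonic on $A[r/\Lambda,\Lambda r']$, then
$$m_u(r')\le C(\eta)(r'/r)^\eta m_u(r).$$
\end{lemma}

\begin{proof}
Let $|y|=t\ge K\ge4$, $s=t/K$ and $T=Mt^2$ with $M\in\N$. By \eqref{eq:gauss}, the lazy walk from $y$ fails to reach radius $2t$ by time $T$ with probability at most $CM^{-D/2}$. By the strong Markov property, it hits $B(s)$ by time $T$ with probability at most
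$$\frac{\sum_{n\le2T}\PP_y(Y_n\in B(s))}{\min_{z\in B(s)}\sum_{n\le T}\PP_z(Y_n\in B(s))}
\le\frac{CTt^{-D}}{\sum_{4s^2\le n\le t^2}n^{-D/2}}\le\frac{CM}{\log(K/2)}.$$
The last step uses $n^{-D/2}\ge t^{2-D}/n$ for $n\le t^2$.

Choose $M$ and then $K$ so that the walk reaches radius $2t$ before $B(s)$ with probability at least $2^{-\eta}$. For $Kr\le t\le r'/2$, optional stopping gives $\min_{|x|=2t}u\le2^\eta\min_{|x|=t}u$. Lemma~\ref{lem:ann} handles the boundedly many doublings below $Kr$, and compares maxima with minima.
\end{proof}

For $\kappa:\Gamma\to(0,1]$, we call $u$ \emph{$\kappa$-harmonic} on a set if $u=\kappa Pu$ there. Such a function is harmonic for the walk which survives each visit to $v$ with probability $\kappa(v)$. So it is nonnegative on a ball if it is nonnegative on the bounding sphere. If it is nonnegative, it is subharmonic. The next two lemmas are versions of Moser's oscillation argument.

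\begin{lemma}\label{lem:ratio}
Let $r_1,\dots,r_m$ be integers with $r_1\ge\Lambda$ and $r_{i+1}\ge2\Lambda r_i$, and let $\kappa=1$ on each $A[r_i/\Lambda,\Lambda r_i]$. If $u,u'>0$ are $\kappa$-harmonic on $B(\Lambda r_m)$ and $u(o)=u'(o)$, then
$$|u'/u-1|\le C_*^2\theta^{m-1}\quad\text{on }B(r_1),\qquad\text{where }\theta=\frac{C_*^2-1}{C_*^2+1}.$$
\end{lemma}

\begin{proof}
Let $a_i$ and $b_i$ be the minimum and maximum of $u'/u$ on $\{|x|=r_i\}$. Then $a_iu\le u'\le b_iu$ on $B(r_i)$. In particular $a_i\le1\le b_i$, and $b_m\le C_*^2$ by Lemma~\ref{lem:ann}. Apply that lemma at radius $r_{i-1}$ to $u$, $u'-a_iu$ and $b_iu-u'$. This gives
$$b_{i-1}-a_i\le C_*^2(a_{i-1}-a_i),\qquad b_i-a_{i-1}\le C_*^2(b_i-b_{i-1}).$$
Adding, we get $b_{i-1}-a_{i-1}\le\theta(b_i-a_i)$.
\end{proof}

\begin{defi}
We call $\kappa$ \emph{$(\tau,r)$-thick on $O\subset\Gamma$} if, for all $a\in O$ and all integers $s\in[\sqrt r,r]$,
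$$\sharp\{v\in O\cap B(a,s):\kappa(v)\le1-p\}\ge\tau V(s).$$
\end{defi}

\begin{lemma}\label{lem:holder}
For every $\tau>0$ there is $\beta>0$ such that the following holds for all large $r$. Let $\kappa$ be $(\tau,r)$-thick on $O$ and equal to $1$ on $B(x,r/2)\setminus O$. Let $u$ be $\kappa$-harmonic with $0\le u\le1$ on $B(x,r/2)$. Then $|u(x)-u(y)|\le r^{-\beta}$ for $y\sim x$. If $x\in O$, then also $u(x)\le r^{-\beta}$.
\end{lemma}

\begin{proof}
Let $w(s)$ be the maximum of $u$ on $B(x,s)$ if this ball meets $O$, and the oscillation of $u$ on it otherwise. Then $w$ is nondecreasing. It suffices to find an integer $K\ge5$ and $\theta'<1$, depending only on $\tau$, such that $w(s)\le\theta'w(Ks)$ for all integers $s\in[\sqrt r,r/(4K)]$. Iteration then gives $w(1)\le r^{-\beta}$.

If $B(x,2s)$ misses $O$, the inequality follows from the Harnack inequality. Otherwise the set $F=\{v\in B(x,3s):\kappa(v)\le1-p\}$ has at least $\tau V(s)$ elements. By \eqref{eq:gauss}, the lazy walk from any point of $B(x,s)$ lies in $F$ at time $16s^2$ with probability at least $c\tau$. For large $K$, it therefore hits $F$ before leaving $B(x,Ks-2)$ with probability at least $c\tau/2$. On $F$ we have $u\le(1-p)w(Ks)$. Since $u$ is subharmonic, $u\le(1-pc\tau/2)w(Ks)$ on $B(x,s)$.
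\end{proof}

\section{Base groups of polynomial growth}\label{sec:poly}

In this section we prove the following.

\begin{prop}\label{prop:poly}
If $V(r)\asymp r^D$ with $D\ge2$, then there is a harmonic function $h\not\equiv0$ on $H\wr\Gamma$ satisfying \eqref{eq:A} and \eqref{eq:B}.
\end{prop}

\subsection{Obstacles and extrapolation}
Let $O\subset\Gamma$ be finite. The operators $Q_v$, $v\in O$, commute and are self-adjoint on $\ell^2(H^O)$, with spectrum in $J=[\frac{1-p}{1+p},1]$. So $\psi(Q)$ is defined for every bounded Borel function $\psi$ on $J^O$. We regard $\kappa\in J^O$ as a function on $\Gamma$ equal to $1$ off $O$.

The joint spectral measure at the vector $\delta_\one$ is $\nu^{\otimes O}$, where $\nu$ is the spectral measure of $Q$ at $\delta_1$. Since $\langle P_H\delta_1,\delta_1\rangle=0$, the spectral measure of $P_H$ charges $[-1,0]$. Hence $\nu_0:=\nu((0,1-p])>0$.

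For $r<r'$ we call $\{x:2\Lambda r<|x|<r'/(2\Lambda)\}$ the \emph{core} of $(r,r')$.

\begin{lemma}\label{lem:test}
For $\varepsilon>0$ and $K\ge1$ there are $\tau>0$ and $M\ge1$ such that the following holds for all large integers $r$ and all integers $r'\in(r,Kr]$. There is a random pair $(O,\xi)$, taking finitely many values, with $O\subset\{\Lambda r<|x|<r'/\Lambda\}$ and $\xi\in\ell^2(H^O)$, such that:
\begin{enumerate}[(a)]
\item $\PP(v\notin O)\le\varepsilon$ for every $v$ in the core of $(r,r')$.
\item $\xi(\one)=1$, $\|\xi\|_2^2\le1+2/r$, and the spectral measure of $\xi$ is carried by those $\kappa$ which are $(\tau,r)$-thick on $O$.
\item $m_u(r')\le Mm_u(r)$ for every $u\ge0$ harmonic on $A[r/\Lambda,\Lambda r']\setminus O$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a geodesic ray $\gamma$ from $o$. Choose $y\in B(r/4)$ uniformly, and let $\pi=\{y\gamma(t):r\le t\le r'\}$. Put $\rho=\lfloor\delta r\rfloor$ with $\delta\le1/8$. Let $O$ be the union of the balls $B(v,\rho)$ over all $v$ in the core with $d(v,\pi)>2\rho$. It lies in the stated annulus.

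If a point $v$ of the core is not in $O$, then $d(v,y\gamma(t))\le3\rho$ for one of at most $Kr/\rho+1$ prescribed values of $t$. This has probability at most
$$(Kr/\rho+1)\frac{V(3\rho)}{V(r/4)}\le CK\delta^{D-1}.$$
Fixing a small $\delta$ gives (a).

The $\rho$-neighbourhood of $\pi$ lies in $A[r/\Lambda,\Lambda r']\setminus O$. The endpoints of $\pi$ lie in $A[r/2,2r]$ and $A[r'/2,2r']$. A Harnack chain of at most $CK/\delta$ balls along $\pi$, together with Lemma~\ref{lem:ann} at both ends, gives (c).

Let $a\in O$ and $1\le s\le r$. Moving from $a$ towards the centre of a ball of $O$ containing it, we find a ball of radius $\min(\lfloor s/2\rfloor,\rho)$ inside $O\cap B(a,s)$. Thus $\sharp(O\cap B(a,s))\ge\tau'V(s)$ with $\tau'=\tau'(\delta)>0$. Put $\tau=\nu_0\tau'/2$. By Chernoff's inequality and a union bound over $a$ and $s$, the set of $\kappa$ which are not $(\tau,r)$-thick has $\nu^{\otimes O}$-measure at most
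$$rV(Kr)e^{-c\tau V(\sqrt r)}\le1/r$$
for large $r$. Let $E$ be the spectral projection onto the thick $\kappa$, and put $\xi=E\delta_\one/\|E\delta_\one\|_2^2$. Then $\xi(\one)=1$ and $\|\xi\|_2^2\le(1-1/r)^{-1}$, which gives (b).
\end{proof}

Note that (b) implies $|\xi|\le\sqrt{2/r}$ away from $\one$.

\begin{lemma}\label{lem:extra}
Let $\varepsilon,\zeta\in(0,1)$. There is a finitely supported signed measure $\mu$ on $(0,\zeta)$, of total mass one, such that
$$\Big|\int F\,d\mu-F(1-\varepsilon)\Big|\le\varepsilon$$
for every real polynomial $F$ with $|F|\le1$ on the disc $\{z\in\mathbb C:|z-\frac12|\le\frac12\}$.
\end{lemma}

\begin{proof}
Point evaluations are continuous on the Hilbert space of square integrable holomorphic functions on the open disc. A function in this space which vanishes on $(0,\zeta)$ is zero. Hence the evaluations at points of $(0,\zeta)$ span a dense subspace of the dual. Approximate the evaluation at $1-\varepsilon$ in norm by a finite combination of them, and take the real parts of the coefficients. Testing with $F=1$ shows that the total mass is as close to one as we wish. Divide by it.
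\end{proof}

\subsection{Choice of scales}
Put $L=8\Lambda^2$, so that the annuli $A[L^i/(2\Lambda),2\Lambda L^i]$ are pairwise disjoint. For each $j\ge1$ we fix the following data, in this order.
\begin{itemize}
\item $\tau_j$ and $M_j$ come from Lemma~\ref{lem:test} with $\varepsilon=2^{-j}$ and $K=L^{2j+1}$.
\item $\beta_j$ comes from Lemma~\ref{lem:holder} with $\tau=\tau_j$. We take $\beta_j$ nonincreasing in $j$.
\item $s_j\ge\max(\Lambda,2\cdot4^j)$ is such that both lemmas apply for $r\ge s_j$.
\item $\eta_j=\beta_{j+1}/16$, and $C_j=C(\eta_j)$ comes from Lemma~\ref{lem:slow}.
\item $\zeta_j\in(0,1)$ satisfies $1+\zeta_jC_jM_j\le L^{\eta_j}$.
\item $\mu_j$ comes from Lemma~\ref{lem:extra} with $\varepsilon=2^{-j}$ and $\zeta=\zeta_j$.
\end{itemize}
Let $T_j=\prod_{i\le j}\|\mu_i\|\ge1$, where $\|\cdot\|$ is the total variation. None of these data depends on the large integers $n_0,n_1,\dots$ which we introduce next and fix in Lemma~\ref{lem:choice}.

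\smallskip
\emph{Radii.} Cut $\{i\in\N:i>n_0\}$ into consecutive intervals $I_1,I_2,\dots$. The first $n_1$ of them have one element, the next $n_2$ have two elements, and so on. The $j$-th \emph{block} is $\cK_j=\{k:\sharp I_k=j\}$, and $k_j=\min\cK_j$. Choose $i_k\in I_k$ uniformly and independently, and put $r_k=L^{i_k}$. Expectation over these radii is denoted by $\mathbf E$. Let $R_j$ be the largest possible value of $r_{k_j}$. Then
$$L^{-j}R_j\le r_{k_j}\le R_j,\qquad r_{k_j+1}\ge LR_j,\qquad L\le r_{k+1}/r_k\le L^{2j+1}\quad(k\in\cK_j).$$
The number $R_j$ depends only on $n_0,\dots,n_{j-1}$ and tends to infinity with $n_{j-1}$. We always require $L^{-j}R_j\ge s_j$.

\smallskip
\emph{Obstacles.} Fix the radii and numbers $z_j\in(0,\zeta_j)$. Declare each $k\in\cK_j$ \emph{active} with probability $z_j$. For active $k$, sample $(O_k,\xi_k)$ from Lemma~\ref{lem:test} for $(r_k,r_{k+1})$. For inactive $k$, put $(O_k,\xi_k)=(\emptyset,1)$. All these choices are independent.

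In addition, let $O_0=\{o\}$. Let $\xi_0$ be the spectral projection of $\delta_1$ onto $(0,1-p]$, normalized by $\xi_0(1)=1$. Put
$$O^j=\bigcup_{0\le k<k_{j+1}}O_k,\qquad\xi^j=\bigotimes_{0\le k<k_{j+1}}\xi_k.$$
Call $\kappa\in J^{O^j}$ \emph{admissible} if $\kappa(o)\le1-p$ and $\kappa$ is $(\tau_i,r_k)$-thick on $O_k$ for all $k\in\cK_i$, $i\le j$. As $\sum_k1/r_k\le1$, we have $\|\xi^j\|_2\le C_0:=e\|\xi_0\|_2$. The spectral theorem gives
\begin{equation}\label{eq:calc}
\|\psi(Q)\xi^j\|_\infty\le\|\psi(Q)\xi^j\|_2\le C_0\sup_{\kappa\text{ admissible}}|\psi(\kappa)|.
\end{equation}

We write $\langle\,\cdot\,\rangle_j$ for the expectation over the obstacles of the first $j$ blocks, followed by integration of $(z_1,\dots,z_j)$ against $\mu_1\otimes\dots\otimes\mu_j$. The radii stay fixed. This is a finite linear combination, of total mass one and total variation at most $T_j$. We set
$$\delta_j=\frac{2^{-j}}{100\,C_0T_{j+1}}.$$

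\smallskip
\emph{Weighted walks.} Let $\kappa\in J^{O^j}$. Let $\ell_v$ be the number of visits of $X_n$ to $v$ before it first leaves $B(\Lambda R_{j+1})$. For a function $Y$ of the stopped path put
$$Z(\kappa)=\E_o\prod_v\kappa(v)^{\ell_v},\qquad W^j_x[Y]=\frac1{Z(\kappa)}\E_x\Big[Y\prod_v\kappa(v)^{\ell_v}\Big],\qquad\varphi_j(x)=W_x^j[1].$$
The function $Z$ is continuous and positive on $J^{O^j}$. The function $\varphi_j$ is positive and $\kappa$-harmonic on $B(\Lambda R_{j+1})$, and $\varphi_j(o)=1$.

By the \emph{killed walk} we mean the walk on $\Gamma$ which is killed with probability $p$ at each visit to $o$. It is transient, even if $\Gamma$ is recurrent. Let $G(v)\in[1,\infty)$ be its expected number of visits to $v$ when started at $v$. Splitting paths at the visits to $v$ gives, for admissible $\kappa$,
\begin{equation}\label{eq:loc}
W^j_x[\ell_v]\le G(v)\,W^j_x[\ell_v\ge1]\le G(v)\varphi_j(x).
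\end{equation}

Next we bound $\varphi_j$. Its values at neighbouring points differ by a factor of at most $\sharp\Sigma/\min J$. So $m_{\varphi_j}(r_1)\le b_1$ for a constant $b_1$ depending only on $n_0$. For $k\in\cK_i$, let $\alpha_k$ be the number of active indices in $[k_i,k]$, and define recursively
$$b_{k+1}=b_{k_i}\,C_i\,(r_{k+1}/r_{k_i})^{\eta_i}(C_iM_i)^{\alpha_k}.$$
Apply Lemma~\ref{lem:test}(c) to each active index, and Lemma~\ref{lem:slow} to each of the at most $\alpha_k+1$ runs of inactive indices. This gives $m_{\varphi_j}(r_k)\le b_k$ for $k\le k_{j+1}$. By subharmonicity and Lemma~\ref{lem:ann},
\begin{equation}\label{eq:phi}
\varphi_j\le C_*b_k\quad\text{on }B(2r_k),\qquad k\le k_{j+1}.
\end{equation}
In particular there are nondecreasing constants $K_j$, depending only on $n_0,\dots,n_{j-1}$, such that $\varphi_i\le K_j$ on $B(2R_j)$ for all $i\ge j$.

\begin{lemma}\label{lem:choice}
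The integers $n_0,n_1,\dots$ can be chosen so that the following hold for all values of the radii.
\begin{enumerate}[(a)]
\item For $j\ge2$, $k\in\cK_j$ and all $z_i\in(0,\zeta_i)$,
$$T_{j+1}\,r_k^{-\beta_j}\,\E b_{k+1}\le2^{-j}.$$
\item Let $j\ge1$, let $\kappa\in J^{O^{j+1}}$ be admissible, and let $Y$ be a $[0,1]$-valued function of $(\ell_v)_{|v|\le2R_j}$. Then
$$|W^{j+1}_x[Y]-W^j_x[Y]|\le\delta_j\quad\text{for }|x|\le2R_j,$$
where $W^j$ is formed with the restriction of $\kappa$ to $O^j$.
\end{enumerate}
\end{lemma}

\begin{proof}
We show that (a) holds once $n_{j-1}$ is large, and (b) once $n_j$ is large. In each case the threshold depends only on the earlier integers, so they can be chosen one after another.

(a) For $k\in\cK_i$,
$$\E(C_iM_i)^{\alpha_k}\le(1+\zeta_iC_iM_i)^{k+1-k_i}\le(r_{k+1}/r_{k_i})^{\eta_i}.$$
Use this for $i=j$ and $i=j-1$. For $k\in\cK_j$ we obtain
$$\E b_{k+1}\le C_jC_{j-1}\,r_{k+1}^{2\eta_j}\,r_{k_j}^{2\eta_{j-1}}\,\E b_{k_{j-1}}\le C'r_k^{\beta_j/4},$$
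where $C'$ depends only on $j$ and $n_0,\dots,n_{j-2}$. Since $r_k\ge L^{-j}R_j$, (a) holds for large $n_{j-1}$.

(b) Let $m=k_j+\lfloor n_j/2\rfloor$, and let $t$ be the first time with $|X_t|=r_m$. Let $Y'$ be the function $Y$ evaluated on the numbers of visits before time $t$. For $i\in\{j,j+1\}$,
$$W_x^i[Y']=\E_x\Big[Y'\,\varphi_i(X_t)\prod_{n<t}\kappa(X_n)\Big].$$
Both $\varphi_j$ and $\varphi_{j+1}$ are $\kappa$-harmonic on $B(\Lambda r_{k_{j+1}})$. By Lemma~\ref{lem:ratio} for the radii $r_m,\dots,r_{k_{j+1}}$, the two expressions differ by at most $K_jC_*^2\theta^{n_j/2}$.

If $Y\ne Y'$, the path returns to $B(2R_j)$ after time $t$. Stopping at this return gives $W^i_x[Y\ne Y']\le K_jq$. Here $q$ is the probability that the killed walk from $x$ reaches radius $L^{\lfloor n_j/2\rfloor}R_j$ and later visits $B(2R_j)$. The killed walk almost surely has a last visit to this finite set. So $q\to0$ as $n_j\to\infty$, and (b) follows.
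\end{proof}

Finally we choose the cutoffs. Put $\varepsilon_v=G(v)/((1-p)N_v)$, and take the $N_v$ so large that
\begin{equation}\label{eq:eps}
\sum_v\varepsilon_v\le\delta_1,\qquad K_{j+1}\sum_{|v|>R_j/4}\varepsilon_v\le\delta_j\quad\text{for all }j\ge1.
\end{equation}
This is possible because each $v$ occurs in only finitely many of these conditions.

\subsection{The harmonic function}
Let $U^j=\{v:|v|<r_{k_{j+1}}\}\setminus O^j$. For $|x|\le\Lambda R_{j+1}$ define
$$\psi_j(\omega,x;\kappa)=W_x^j\Big[\prod_{v\in U^j}(Q^{\ell_v}f_v)(\omega(v))\Big],\qquad g_j(\omega,x)=\big(\psi_j(\omega,x;Q)\,\xi^j\big)(\omega|_{O^j}).$$
Note that $\psi_j$ depends on $\omega$ only through $\omega|_{U^j}$. With $\tilde\xi=Z(Q)^{-1}\xi^j\in\ell^2(H^{O^j})$, we have
\begin{equation}\label{eq:g}
g_j(\omega,x)=\E_x\Big[\Big(\prod_{v\in O^j}Q_v^{\ell_v}\,\tilde\xi\Big)(\omega|_{O^j})\prod_{v\in U^j}(Q^{\ell_v}f_v)(\omega(v))\Big].
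\end{equation}
Conditioning on the first step shows that $g_j$ satisfies \eqref{eq:harm} for $|x|<r_{k_{j+1}}$.

To \emph{freeze} a site $v$ means to replace $Q^{\ell_v}f_v$ by $f_v$ in $\psi_j$. By \eqref{eq:cut} and \eqref{eq:loc}, for admissible $\kappa$,
\begin{equation}\label{eq:freeze}
\text{freezing the sites of a set $U$ changes $\psi_j(\omega,x;\kappa)$ by at most }\varphi_j(x)\sum_{v\in U}\varepsilon_v.
\end{equation}

The later blocks enter through the following factors. Put $\Gamma_k=\{r_k\le|x|<r_{k+1}\}$ and
$$u_l(\omega)=\int\E\prod_{k\in\cK_l}\xi_k(\omega|_{O_k})f_{\Gamma_k\setminus O_k}(\omega)\,d\mu_l(z_l),\qquad\Pi_j(\omega)=\prod_{l>j}u_l(\omega).$$
We have $u_l(\omega)=1$ if $\omega$ is trivial on $\bigcup_{k\in\cK_l}\Gamma_k$. So the product is finite and $\Pi_j(\one)=1$.

\begin{lemma}\label{lem:Pi}
We have $|u_l|\le1+2^{-l}$ and $|\Pi_j|\le3$. If $\omega_n(v_n)\ne1$ and $v_n\to\infty$, then $\mathbf E|\Pi_j(\omega_n)|\to0$.
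\end{lemma}

\begin{proof}
By independence, $u_l(\omega)=\int F\,d\mu_l$ with
$$F(z)=\prod_{k\in\cK_l}\big((1-z)a_k+zt_k\big).$$
Here $a_k=f_{\Gamma_k}(\omega)\in[0,1]$, and $t_k\in[-1,1]$ is the mean of the $k$-th factor given that $k$ is active. By convexity in $(a_k,t_k)$, each factor of $F$ has modulus at most $\max(1,|z|,|1-2z|)$. This maximum equals $1$ on the disc of Lemma~\ref{lem:extra}. Hence $|u_l(\omega)|\le|F(1-2^{-l})|+2^{-l}$, which gives the first two bounds.

Suppose that $\omega(v)\ne1$ for some $v$ in the core of $(r_k,r_{k+1})$, with $k\in\cK_l$. By Lemma~\ref{lem:test}, $|t_k|\le2^{-l}+\sqrt{2/r_k}\le2\cdot2^{-l}$. Therefore $|u_l(\omega)|\le4\cdot2^{-l}$, and $|\Pi_j(\omega)|\le12\cdot2^{-l}$ if $l>j$.

A distant point $v$ lies in at most one annulus $A[L^i/(2\Lambda),2\Lambda L^i]$, and it lies in a core unless this $i$ is one of the chosen exponents. If $i\in I_k$, the latter has probability $1/\sharp I_k$. As $v\to\infty$, this probability tends to zero and the block index $l$ tends to infinity.
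\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:poly}]
Put
$$h_j(\omega,x)=\mathbf E\big[\Pi_j(\omega)\,\langle g_j(\omega,x)\rangle_j\big].$$
The factor $\Pi_j$ depends only on lamps at $|v|\ge r_{k_{j+1}}\ge LR_j$. So $h_j$ is harmonic at all $(\omega,x)$ with $|x|\le2R_j$.

\smallskip
\emph{Step 1: convergence.} Put $\tilde\psi_j=\psi_jf_{U^{j+1}\setminus U^j}$. By the definition of $u_{j+1}$,
$$h_{j+1}-h_j=\mathbf E\Big[\Pi_{j+1}\big\langle\big((\psi_{j+1}-\tilde\psi_j)(\omega,x;Q)\,\xi^{j+1}\big)(\omega|_{O^{j+1}})\big\rangle_{j+1}\Big].$$
Let $|x|\le2R_j$ and let $\kappa$ be admissible. Freeze all sites with $|v|>2R_j$ in $\psi_{j+1}$ and in $\tilde\psi_j$. By \eqref{eq:freeze} and \eqref{eq:eps}, each changes by at most $\delta_j$. They become $aW^{j+1}_x[Y]$ and $aW^j_x[Y]$, with the same $a\in[0,1]$ and the same $Y$ as in Lemma~\ref{lem:choice}(b). Thus $|\psi_{j+1}-\tilde\psi_j|\le3\delta_j$. By \eqref{eq:calc},
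\begin{equation}\label{eq:conv}
|h_{j+1}(\omega,x)-h_j(\omega,x)|\le9C_0T_{j+1}\delta_j\le2^{-j}/10,\qquad|x|\le2R_j.
\end{equation}
So $h_j$ converges to a harmonic function $h$, uniformly in $\omega$ for each $x$.

Freezing all sites gives $|\psi_1(\one,o;\kappa)-1|\le\delta_1$. As $\xi^1(\one)=1$, we get $|h_1(\one,o)-1|\le C_0T_1\delta_1\le1/10$. Hence $h(\one,o)\ge4/5$.

\smallskip
\emph{Step 2: proof of \eqref{eq:A}.} It suffices to show that $h_j(\cdot,x)\in c_0(\Omega)$ for $|x|\le2R_j$. The function $\langle g_j(\cdot,x)\rangle_j$ is bounded by $C_0T_jK_j$. So Lemma~\ref{lem:Pi} covers sequences with $\omega_n(v_n)\ne1$ and $v_n\to\infty$.

Suppose that $\omega_n(v)\to\infty$ for a fixed $v$, and fix the radii. If $|v|<r_{k_{j+1}}$, then $g_j(\omega_n,x)\to0$ by \eqref{eq:g} and dominated convergence. Indeed $\tilde\xi\in\ell^2$, $f_v\in c_0(H)$, and $Q$ is a contraction of both spaces. Otherwise $v\in\Gamma_k$ for some $k\in\cK_l$ with $l>j$, and $u_l(\omega_n)\to0$ because $\xi_k\in\ell^2$ and $f_v\in c_0(H)$. Dominated convergence over the radii gives $h_j(\omega_n,x)\to0$.

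\smallskip
\emph{Step 3: proof of \eqref{eq:B}.} Let $j\ge2$ and $R_j<|x|\le R_{j+1}$. By \eqref{eq:conv}, it suffices to show that $|\nabla h_{j+1}|(\omega,x)\le C2^{-j}$. The factor $\Pi_{j+1}$ is constant on $(\omega,x)$ and its neighbours. Fix the radii and the obstacles. Then $x\in\Gamma_k$ for some $k\in\cK_j\cup\{k_{j+1}\}$. Let $\beta\in\{\beta_j,\beta_{j+1}\}$ be the exponent of the block containing $k$.

Let $\kappa$ be admissible, and freeze the set $U=\{v\in U^{j+1}:|v|>R_j/4\}$ in $\psi_{j+1}$. At $x$ and its neighbours this causes an error of at most $\delta_j$. At a position $y$ the result is $f_U(\omega)\Psi(y)$ with $\Psi(y)=W^{j+1}_y[Y]$. Here $Y\in[0,1]$ depends only on the lamps and the numbers of visits in $B(R_j/4)$.

The ball $B(x,r_k/2)$ misses $B(R_j/4)$, so $\Psi$ is $\kappa$-harmonic on it. By \eqref{eq:phi}, $0\le\Psi\le\varphi_{j+1}\le C_*b_{k+1}$ there. The ball meets no obstacle other than $O_k$. So Lemma~\ref{lem:holder} applies, and with $e_k=C_*b_{k+1}r_k^{-\beta}$ we have the following.
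\begin{itemize}
\item A move from $x$ changes $f_U\Psi$ by at most $e_k$.
\item If $x\in O_k$, then $0\le f_U(\omega)\Psi(x)\le e_k$.
\item If $x\notin O_k$, a switch at $x$ changes $f_U(\omega)\Psi(x)$ by at most $K_{j+1}/N_x\le\delta_j$, and it leaves $\omega|_{O^{j+1}}$ unchanged.
\end{itemize}
We apply \eqref{eq:calc} to the difference in the first and third cases. For a switch at $x\in O_k$ we apply it to each of the two values. This yields
$$|\nabla g_{j+1}|(\omega,x)\le C_0(2e_k+3\delta_j).$$
By Lemma~\ref{lem:choice}(a), $T_{j+1}\E e_k\le C_*2^{-j}$ for all radii and all $z_i$. Therefore
$$|\nabla h_{j+1}|(\omega,x)\le3C_0\big(2C_*2^{-j}+3T_{j+1}\delta_j\big)\le C2^{-j}.\qedhere$$
\end{proof}

\section{The remaining base groups}\label{sec:rest}

\subsection{Superpolynomial growth}
Assume \eqref{eq:super}. We use the Green metric of Blach\`ere and Brofferio \cite{BB07},
$$\varrho(x,y)=-\log\PP_x(X_n=y\text{ for some }n\ge0).$$
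It is a left-invariant metric with $\varrho\le d\log\sharp\Sigma$. The strong Markov property gives
\begin{equation}\label{eq:hit}
\PP_x\big(\varrho(X_n,y)\le\varrho(x,y)-t\text{ for some }n\big)\le e^{-t}.
\end{equation}

Put $\lambda(y)=1+\varrho(o,y)$ and $\cB_R=\{\lambda\le R\}$. Hitting probabilities are bounded by the Green function, so
$$\sum_ye^{-2\varrho(o,y)}\le\sum_n(n+1)\PP_o(X_n=o)<\infty.$$
Thus $\sharp\cB_R\le Ce^{2R}$. By \eqref{eq:super}, the expected time spent in $\cB_{R+1}$ from any starting point is at most $C'_Ne^{2R/N}$ for every $N\ge2$, with $C'_N\ge1$. Define
$$a(R)=1+\sqrt R+\inf_{N\ge2}\Big(\log C'_N+\frac{2R}N\Big),\qquad b(R)=a(R)^{2/3}R^{1/3},\qquad c(R)=a(R)^{1/3}R^{2/3}.$$
These functions are increasing and concave, with $a=o(b)$, $b=o(c)$ and $c(R)=o(R)$. Moreover
\begin{equation}\label{eq:occ}
\sup_x\E_x\,\sharp\{n:X_n\in\cB_{R+1}\}\le e^{a(R)}.
\end{equation}

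By transience, the lamps of the walk from $(\omega,x)$ converge to a limit $\omega_\infty\in H^\Gamma$. Let $\cS_0$ and $\cS$ be the supports of $\omega$ and $\omega_\infty$. They agree outside the range of $(X_n)$.

\begin{lemma}\label{lem:reg}
There is a constant $C$ such that the following hold with probability tending to one as $x\to\infty$, uniformly in $\omega$.
\begin{enumerate}[(i)]
\item $\lambda(X_n)\ge\lambda(X_m)-3a(\lambda(X_m))$ for all $m\le n$.
\item For every $m$ there is $n>m$ with $X_n\in\cS$ and $\varrho(X_m,X_n)\le Ca(\lambda(X_m))$.
\item $\sharp\{n:X_n\in\cB_R\}\le e^{2a(R)}$ for all integers $R\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $m$. Given $X_m$, property (i) fails for this $m$ with probability at most $e^{-3a(\lambda(X_m))}$, by \eqref{eq:hit}.

Given the whole path $(X_n)$, the final lamps are independent. Each visited site belongs to $\cS$ with probability at least $p(1-p)$, as one sees from the last visit. The first $k$ distinct sites visited after time $m$ are within word distance $k$ of $X_m$. So for large $C$, property (ii) also fails for this $m$ with probability at most $e^{-3a(\lambda(X_m))}$.

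Sum over $m$, and use Markov's inequality for (iii). The total failure probability is at most
$$3\sum_{R\ge1}e^{-2a(R)}\,\E_x\,\sharp\{n:X_n\in\cB_{R+1}\}.$$
Each term tends to zero as $x\to\infty$, and by \eqref{eq:occ} it is dominated by the summable sequence $e^{-a(R)}$.
\end{proof}

\begin{defi}
A \emph{chain} in $F\subset\Gamma$ is a sequence $v_0,v_1,\dots$ in $F$ with $\lambda(v_i)\to\infty$. Its \emph{cost} is
$$\sup_i\max\Big\{\frac{\lambda(v_0)}{\lambda(v_i)},\frac{\varrho(v_i,v_{i+1})}{c(\lambda(v_i))}\Big\}.$$
Let $M(F)$ be the supremum over $v\in F$ of the infimal cost of a chain in $F$ starting at $v$. Put
$$N(F)=\sup_{R\in\N,\,R\ge1}\frac{\log(1+\sharp(F\cap\cB_R))}{b(R)},\qquad\df(F)=\max\{1,M(F),N(F)\}\in[1,\infty].$$
\end{defi}

The function $\df$ is Borel. Indeed, by K\"onig's lemma, a chain from $v$ of cost at most $t$ exists exactly when finite sequences obeying the same bounds reach infinitely many points. We also note that
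\begin{equation}\label{eq:sparse}
N(F)\le K\quad\Longrightarrow\quad\sum_{y\in F}e^{-(K+1)b(\lceil\lambda(y)\rceil)}\le\sum_{R\ge1}e^{-b(R)}<\infty.
\end{equation}

\begin{lemma}\label{lem:far}
Fix $x$ and $K\ge1$. Then $\PP_{(\omega,x)}(\df(\cS)\le K)\to0$ as $\max_{\cS_0}\lambda\to\infty$.
\end{lemma}

\begin{proof}
Let $\varepsilon>0$. By \eqref{eq:occ} there is $t$ such that, with probability at least $1-\varepsilon$, the walk spends time at most $te^{2a(R)}$ in $\cB_R$ for every integer $R\ge1$. On this event, $N(\cS)\le K$ implies $N(\cS_0)\le K'$ for some $K'=K'(K,\varepsilon)$. So the probability in question is at most $\varepsilon$ unless $N(\cS_0)\le K'$, which we now assume.

Let $v$ maximize $\lambda$ on $\cS_0$, and suppose $\df(\cS)\le K$. Either $v$ is visited, or $v\in\cS$ starts a chain in $\cS$ of cost at most $2K$. Such a chain leaves the finite set $\cS_0$, and it does so at a visited site. In both cases the walk comes within $\varrho$-distance $2Kc(\lambda(y))$ of some $y\in\cS_0$ with $\lambda(y)\ge\lambda(v)/(2K)$. By \eqref{eq:hit}, this has probability at most
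$$\sum_{y\in\cS_0,\ \lambda(y)\ge\lambda(v)/(2K)}\exp\big(\lambda(x)-\lambda(y)+2Kc(\lambda(y))\big).$$
The sum tends to zero by \eqref{eq:sparse}, because $b$ and $c$ are sublinear.
\end{proof}

\begin{lemma}\label{lem:conc}
Let $\cS$ and $\cS'$ come from independent walks $X$ and $X'$ started at $(\omega,x)$. Then $\E|\df(\cS)^{-1}-\df(\cS')^{-1}|\to0$ as $x\to\infty$, uniformly in $\omega$.
\end{lemma}

\begin{proof}
Fix $K\ge1$ and put $\ell=\lambda(x)$. All $o(\cdot)$ terms refer to $\ell\to\infty$ and are uniform in $\omega$. We show that, with probability $1-o(1)$,
\begin{equation}\label{eq:goal}
\df(\cS)\le K\quad\Longrightarrow\quad\df(\cS')\le\df(\cS)+o(1).
\end{equation}
By symmetry, the expectation in the lemma is then at most $1/K+o(1)$, which suffices.

We may assume that both walks satisfy Lemma~\ref{lem:reg}. Let $U$ be the union of their ranges. Then $\lambda\ge\ell/2$ on $U$, and the sets $\cS_0,\cS,\cS'$ agree off $U$. By (iii) and $a=o(b)$, the values of $N$ on these three sets differ by $o(1)$. So we may assume $N(\cS_0)\le K+1$, and it remains to bound $M(\cS')$. By \eqref{eq:hit} and \eqref{eq:sparse}, with probability $1-o(1)$,
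\begin{equation}\label{eq:miss}
\varrho(y,U)\ge\varrho(y,x)-(K+2)b(\lceil\lambda(y)\rceil)-b(\ell)\quad\text{for all }y\in\cS_0.
\end{equation}
Assume this too. Let $\df(\cS)<t\le K+1$. We construct from every $v\in\cS'$ a chain in $\cS'$ of cost at most $t+o(1)$.

Starting at any time $m$ and using (ii) repeatedly, we get points $X'_{n_1},X'_{n_2},\dots$ of $\cS'$ tending to infinity. We call them the \emph{tail after $m$}. Its steps, including the one from $X'_m$, have length $o(c(\lambda))$, with $\lambda$ evaluated at the start of the step. By (i), $\lambda\ge(1-o(1))\lambda(X'_m)$ on the tail.

Call $y\in\cS_0$ \emph{exposed} if $\varrho(y,U)\le tc(\lambda(y))$. Then $\lambda(y)\ge\ell/4$ for large $\ell$, so \eqref{eq:miss} gives $\varrho(y,x)\le(t+o(1))c(\lambda(y))$. In particular $\lambda(y)=(1+o(1))\ell$. Thus from an exposed $y$ we can jump to the tail after $0$ by a step of length at most $(t+o(1))c(\lambda(y))$. On that tail $\lambda\ge(1-o(1))\lambda(y)$.

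Now let $v\in\cS'$. If $v=X'_m$ for some $m$, follow the tail after $m$. Otherwise $v\in\cS_0$. If $v\in U$, then $v$ is exposed and we jump as above. If $v\notin U$, then $v\in\cS$, and we take a chain $(v_i)$ in $\cS$ from $v$ of cost at most $t$. It enters $U$, since $\cS\setminus U$ is finite. Let $v_{i+1}$ be its first point in $U$. Then $v_0,\dots,v_i\in\cS_0\cap\cS'$, and $v_i$ is exposed. Follow the chain up to $v_i$ and then jump. In each case the cost is at most $t+o(1)$, which proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
Choose the cutoffs with $\sum_v1/N_v<\infty$, and put
$$\Phi=\frac{f_\Gamma(\omega_\infty)}{\df(\cS)}\in[0,1],\qquad h(\omega,x)=\E_{(\omega,x)}\Phi.$$
By the Markov property $h$ is harmonic.

If $\omega_n(v)\to\infty$ for a fixed $v$, then $f_v(\omega_\infty(v))\to0$ in probability, since the number of switches at $v$ is finite and its law does not depend on $\omega_n$. Together with Lemma~\ref{lem:far}, this gives \eqref{eq:A}.

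Next, by dominated convergence,
\begin{equation}\label{eq:f}
\E|f_\Gamma(\omega_\infty)-f_\Gamma(\omega)|\le C\sum_v\frac{e^{-\varrho(x,v)}}{N_v}\to0\quad\text{as }x\to\infty.
\end{equation}
With Lemma~\ref{lem:conc} we get $\E_{(\omega,x)}|\Phi-h(\omega,x)|\to0$, uniformly in $\omega$. Conditioning on the first step,
$$|\nabla h|(\omega,x)\le(\sharp S+\sharp\Sigma)\,\E_{(\omega,x)}|\Phi-h(\omega,x)|.$$
This gives \eqref{eq:B}.

Finally start from $(\one,x)$, so that $\cS$ lies in the range of the walk. On the event of Lemma~\ref{lem:reg}, property (iii) and the tails constructed above give $\df(\cS)\le1+o(1)$. By \eqref{eq:f}, $h(\one,x)\to1$ as $x\to\infty$. So $h\not\equiv0$.
\end{proof}

\subsection{Virtually cyclic base groups}
For $\Gamma=\Z$ with its standard generators, the next statement is \cite[Theorem~4]{AGK}. We follow the strategy used there for infinite lamp groups.

\begin{prop}\label{prop:cyclic}
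If $\Gamma$ is nontrivial and virtually cyclic, then every harmonic function $h$ on $H\wr\Gamma$ with vanishing gradient is constant.
\end{prop}

\begin{proof}
We may assume that $\Omega$ is infinite, since otherwise the graph is finite. Fix $v\in\Gamma$ and put $u=P_{H,v}h-h$. The operator $P_{H,v}$ commutes with $P$ and with every $P_{H,x}$, so $u$ is harmonic. Also $u(\cdot,v)\in c_0(\Omega)$.

The vertices $(\omega,x)$ and $(\omega^{v,s},x)$ are joined by a simple path of length $2d(x,v)+1$. For each $\varepsilon>0$, the gradient exceeds $\varepsilon$ at a bounded number of its vertices. Hence $\sup_\omega|u(\omega,x)|$ is finite, and it is $o(d(x,v))$ as $x\to\infty$.

Since $V(R)\le CR$, the function $\min(1,d(v,\cdot)/R)$ has Dirichlet energy at most $C/R$. By Dirichlet's principle, the walk on $\Gamma$ from $v$ reaches distance $R$ before returning with probability at most $C/R$. From any $x$, the probability of reaching that distance before $v$ is then at most $C_x/R$.

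Let $T\ge1$ be the first positive time at which the walk on $H\wr\Gamma$ has position $v$, and let $\omega_T$ be its configuration then. Stop the walk at $T$ or when its position reaches distance $R$ from $v$, and let $R\to\infty$. We obtain
$$u(\omega,x)=\E_{(\omega,x)}u(\omega_T,v).$$
Thus $u(\cdot,v)\in c_0(\Omega)$ is harmonic for an irreducible Markov chain on the infinite set $\Omega$. By the maximum principle it is zero, and so $u\equiv0$.

We have shown that $h$ is $P_H$-harmonic in each lamp separately. If $H$ is finite, it follows that $h$ does not depend on $\omega$. If $H$ is infinite, take $w\ne v$. As a function of $\omega(w)$, the difference $h(\omega^{v,s},x)-h(\omega,x)$ is harmonic and tends to zero at infinity. So it vanishes, and again $h$ does not depend on $\omega$. Every edge of $\Gamma$ has infinitely many lifts, all with the same increment of $h$. Hence all increments are zero.
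\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\Gamma$ is virtually cyclic, apply Proposition~\ref{prop:cyclic}. Otherwise either $V(r)\asymp r^D$ with $D\ge2$ and Proposition~\ref{prop:poly} applies, or $\Gamma$ has superpolynomial growth and Theorem~\ref{thm:bounded} applies.
\end{proof}

\begin{thebibliography}{BDKY17}

\bibitem[AGK26]{AGK}
G.~Amir, M.~Gerasimova, and G.~Kozma.
\newblock Harmonic functions with gradient going to zero.
\newblock {\em arXiv:2612.29557}, 2026.

\bibitem[Bas72]{Bas72}
H.~Bass.
\newblock The degree of polynomial growth of finitely generated nilpotent groups.
\newblock {\em Proc. London Math. Soc. (3)}, 25:603--614, 1972.

\bibitem[BB07]{BB07}
S.~Blach\`ere and S.~Brofferio.
\newblock Internal diffusion limited aggregation on discrete groups having exponential growth.
\newblock {\em Probab. Theory Related Fields}, 137:323--343, 2007.

\bibitem[BDKY17]{BDKY17}
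I.~Benjamini, H.~Duminil-Copin, G.~Kozma, and A.~Yadin.
\newblock Minimal growth harmonic functions on lamplighter groups.
\newblock {\em New York J. Math.}, 23:833--858, 2017.

\bibitem[CG86]{CG86}
J.~Cheeger and M.~Gromov.
\newblock $L_2$-cohomology and group cohomology.
\newblock {\em Topology}, 25:189--215, 1986.

\bibitem[CSC93]{CSC93}
T.~Coulhon and L.~Saloff-Coste.
\newblock Isop\'erim\'etrie pour les groupes et les vari\'et\'es.
\newblock {\em Rev. Mat. Iberoamericana}, 9:293--314, 1993.

\bibitem[Del99]{Del99}
T.~Delmotte.
\newblock Parabolic Harnack inequality and estimates of Markov chains on graphs.
\newblock {\em Rev. Mat. Iberoamericana}, 15:181--232, 1999.

\bibitem[DW84]{DW84}
L.~van~den Dries and A.~J. Wilkie.
\newblock Gromov's theorem on groups of polynomial growth and elementary logic.
\newblock {\em J. Algebra}, 89:349--374, 1984.

\bibitem[Gou15]{Gou15}
A.~Gournay.
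\newblock Boundary values, random walks, and $\ell^p$-cohomology in degree one.
\newblock {\em Groups Geom. Dyn.}, 9:1153--1184, 2015.

\bibitem[Gro81]{Gro81}
M.~Gromov.
\newblock Groups of polynomial growth and expanding maps.
\newblock {\em Inst. Hautes \'Etudes Sci. Publ. Math.}, 53:53--73, 1981.

\bibitem[Gro93]{Gro93}
M.~Gromov.
\newblock Asymptotic invariants of infinite groups.
\newblock In {\em Geometric group theory, Vol.~2}, London Math. Soc. Lecture Note Ser. 182. Cambridge Univ. Press, 1993.

\bibitem[HK00]{HK00}
P.~Haj{\l}asz and P.~Koskela.
\newblock Sobolev met Poincar\'e.
\newblock {\em Mem. Amer. Math. Soc.}, 145(688), 2000.

\bibitem[HSC93]{HSC93}
W.~Hebisch and L.~Saloff-Coste.
\newblock Gaussian estimates for Markov chains and random walks on groups.
\newblock {\em Ann. Probab.}, 21:673--709, 1993.

\bibitem[KV83]{KV83}
V.~A. Kaimanovich and A.~M. Vershik.
\newblock Random walks on discrete groups: boundary and entropy.
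\newblock {\em Ann. Probab.}, 11:457--490, 1983.

\bibitem[MS13]{MS13}
A.~Moitra and M.~Saks.
\newblock A polynomial time algorithm for lossy population recovery.
\newblock In {\em 54th IEEE Symposium on Foundations of Computer Science}, pages 110--116, 2013.

\bibitem[VSC92]{VSC92}
N.~Th. Varopoulos, L.~Saloff-Coste, and T.~Coulhon.
\newblock {\em Analysis and geometry on groups}.
\newblock Cambridge Tracts in Mathematics 100. Cambridge Univ. Press, 1992.

\end{thebibliography}

\end{document}
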